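# Adaptive minimax posterior contraction for scalar diffusions observed at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion $dX_t=b(X_t)dt+\sigma(X_t)dW_t$, reflected in $[0,1]$, is observed at $n+1$ times with fixed spacing. We give a prior, depending neither on $n$ nor on the smoothness, whose posterior contracts at exactly the minimax rates $n^{-s/(2s+3)}$ for $\sigma^2$ and $n^{-(s-1)/(2s+3)}$ for $b$. This holds uniformly over balls of $H^s\times H^{s-1}$, for every $s>1$ up to an arbitrary prescribed order. Gaussian series priors of regularity $s$ attain the same rates. We need no bounded prior support, no boundary conditions and no extra regularity of the invariant density. The loss is the $L^2$-norm with weight $x(1-x)$. A weight is necessary: we prove that the minimax rates in $L^2([0,1])$ are $n^{-s/(2s+4)}$ and $n^{-(s-1)/(2s+4)}$.

## 1. Introduction

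The path of a diffusion
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$$
can rarely be followed continuously. If the spacing $\Delta$ between observations stays fixed as their number $n$ grows, neither coefficient can be read off the increments, and recovering them is a nonlinear inverse problem. For a diffusion reflected in $[0,1]$, Gobet, Hoffmann and Reiß [13] found the minimax rates. Over balls of $H^s\times H^{s-1}$, $s>1$, and in $L^2$ on compact subintervals of $(0,1)$, they are
$$n^{-s/(2s+3)}\ \text{ for }\sigma^2,\qquad n^{-(s-1)/(2s+3)}\ \text{ for }b.\tag{1}$$

Nickl and Söhl [19] proved the first posterior contraction theorem at these rates. It requires $s\ge2$, boundary conditions, and a prior supported in a fixed smoothness ball. Its small ball condition calls for an invariant density with $s+1$ derivatives, one more than the class provides. Their example priors depend on $s$ and lose a power of $\log n$, and they leave Gaussian and adaptive priors open.

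Nickl [18] and Alberti et al. [2] later treated Gaussian priors tuned to $n$ and $s$, in any dimension, when the invariant density is uniform and the diffusivity is known near the boundary. In dimension one, the rate in [2] for the diffusivity is $n^{-(s-1)/(2s+3)}$, for $s>5/2$. See [21, 12] for the local structure and computation of the likelihood, and [1, 15, 20] for high-frequency or continuous data. The closest adaptive result known to us is the frequentist estimator of $\sigma^2$ of Chorowski and Trabs [6], which needs $s>5/2$ and loses a power of $\log\log n$.

We obtain the rates (1) without these restrictions. The proofs follow the scheme of prior mass and tests [9, 10, 11], and have to overcome two difficulties.

- *An unbounded prior charges diffusions that mix arbitrarily slowly.* Every scalar diffusion is, however, stochastically monotone. This makes a single Kolmogorov–Smirnov test exponentially powerful against all separated alternatives, with no mixing or entropy condition. Testing Markov chains through their conditional laws goes back to Birgé [4]. We combine the test with a global stability estimate based on the eigenfunction identity of [14, 13].

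- *The invariant density may be too rough.* It can only be learnt at rate $n^{-s/(2s+1)}$, whereas (1) needs accuracy $n^{-(s+1)/(2s+3)}$ in the information distance. We show that its high frequencies nearly factor out of the likelihood, so that they cancel in Bayes' formula. The orthogonal shift used for this is modelled on semiparametric Bayesian theory [3, 5].

Our adaptive prior is a block prior in the spirit of [8, 16].

## 2. Main results

### 2.1. The model

For $\theta=(g,f)\in C[0,1]^2$ set
$$\mu=e^g\Big/\int_0^1e^g,\qquad \rho=e^f,\qquad L_\theta\varphi=\mu^{-1}(\varphi'/\rho)',$$
with Neumann boundary conditions. This operator generates the reflected diffusion with invariant density $\mu$ and scale density $\rho$. If $f\in H^1$, its coefficients are
$$\sigma^2=2/(\mu\rho),\qquad b=-\sigma^2f'/2.\tag{2}$$
Conversely, $(\sigma,b)$ determines $\mu$ and $f$. As in [13], for $s>1$ let
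$$\Theta_s=\{(\sigma,b):\|\sigma\|_{H^s}\le D,\ \|b\|_{H^{s-1}}\le D,\ \inf\sigma\ge1/D\}.$$
By (2), $f$ and $\log\mu$ are bounded in $H^s$ on $\Theta_s$. The subscript $0$ refers to the true parameter, and $g_0=\log\mu_0$.

We observe the stationary process at times $0,\Delta,\dots,n\Delta$. Write $X^n=(X_0,\dots,X_n)$ for the data, $\mathbb P_\theta$ for their law, and $P_\theta=e^{\Delta L_\theta}$. We use two classical facts.

1. The transition density is $p_\theta(x,y)=q_\theta(x,y)\mu(y)$, with $q_\theta$ symmetric, continuous and strictly positive [17, §4.11].
2. $P_\theta$ preserves monotone functions, because two independent copies of the process cannot cross without meeting.

For a prior $\Pi$, the posterior is $d\Pi(\theta|X^n)\propto\Lambda(\theta)\,d\Pi(\theta)$, where
$$\Lambda(\theta)=\mathcal M(g)Q(\theta),\qquad \mathcal M(g)=\prod_{i=0}^n\frac{\mu}{\mu_0}(X_i),\qquad Q(\theta)=\prod_{i=1}^n\frac{q_\theta}{q_0}(X_{i-1},X_i).$$

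Fix any integer $m\ge2$. Let $V_j$ be the space of $C^{m-1}$ splines of degree $m$ on $[0,1]$ with knots in $2^{-j}\mathbb Z$, and let $\pi_j$ be the $L^2$-projection onto $V_j$. Put $\mathcal W_0=V_0$ and $\mathcal W_j=V_j\ominus V_{j-1}$, and write $\varphi^{(j)}$ for the component of $\varphi$ in $\mathcal W_j$. We use Jackson's inequality [7],
$$\|\varphi-\pi_j\varphi\|_2\le C2^{-jt}\|\varphi\|_{H^t},\qquad 0\le t\le m+1.$$
We also use inverse inequalities, such as $\|v\|_\infty\le C2^{j/2}\|v\|_2$ and $\|v'\|_2\le C2^j\|v\|_2$ on $V_j$. These all follow cell by cell from the equivalence of norms on polynomials of bounded degree.

### 2.2. Contraction theorems

Let $w(x)=x(1-x)$ and
$$\mathcal U_n(M,\varepsilon)=\big\{\theta:\ \|w(\sigma^2-\sigma_0^2)\|_2\le Mn\varepsilon^3,\ \ \|w(b-b_0)\|_2+\|\sigma^2-\sigma_0^2\|_2\le Mn^2\varepsilon^5\big\}.$$
For $\varepsilon=n^{-(s+1)/(2s+3)}$ the two radii are the rates (1). For $k,A\ge1$ define the sieve
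$$\mathcal F(k,A)=\big\{\varphi:\ \|\varphi'\|_\infty\le A\sqrt k,\ \ \|\varphi^{(j)}\|_2\le A2^{-js}\text{ whenever }2^j>Ak\big\}.$$
With $\ell_\theta=\log(p_0/p_\theta)(X_0,X_1)$, define the information neighbourhood
$$\mathcal N(\varepsilon)=\big\{\theta:\ \mathbb E_0\ell_\theta\le\varepsilon^2,\ \operatorname{Var}_0\ell_\theta\le\varepsilon^2,\ \|\log(\mu/\mu_0)\|_{L^1(\mu_0)}\le1\big\}.$$

**Theorem 1.** *Let $1<s\le m+1$ and $\theta_0\in\Theta_s$. Let $n^{-(s+1)/(2s+3)}\lesssim\varepsilon_n=o(n^{-3/8})$ and $K=n\varepsilon_n^2$. Let $\Pi_n$ be priors on $H^1\times H^1$ such that:*

*(i) for every $C'$ there is $A$ with $\Pi_n(f,g\in\mathcal F(K,A))\ge1-e^{-C'K}$ for large $n$;*

*(ii) $\Pi_n(\mathcal N(\varepsilon_n))\ge e^{-CK}$ for some $C$ and large $n$.*

*Then for some $M$, $\Pi_n(\mathcal U_n(M,\varepsilon_n)\,|\,X^n)\to1$ in $\mathbb P_0$-probability.*

This contains the main theorem of [19]. The support condition there bounds $f$ and $\log\mu$ in $H^s$ and in Lipschitz norm, so (i) holds with probability one. By the small ball lemma in [19, §4.2], their second condition implies (ii) for a multiple of $\varepsilon_n$.

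At the optimal $\varepsilon_n$, condition (ii) still asks the prior to approximate $\mu_0$ more accurately than its regularity allows in general. The next theorem removes this requirement.

**Condition $(S_s)$.** The random function $\varphi=\sum_j\varphi^{(j)}$ has independent components $\varphi^{(j)}\in\mathcal W_j$, and:

- (S1) For every $R$ there is $C_R$ such that $\Pi(\|\varphi^{(j)}-a\|_2\le t2^{-js})\ge(t/2)^{C_R2^j}$ for all $j\geq0$, $0<t\le1$ and $a\in\mathcal W_j$ with $\|a\|_2\le R2^{-js}$.
- (S2) $\Pi(\|\varphi^{(j)}\|_2>C2^{-js})\le Ce^{-c2^j}$ for some $C,c>0$ and all $j$.
- (S3) $\Pi(\|\varphi'\|_\infty>t)\le Ce^{-ct^2}$ for some $C,c>0$ and all $t>0$.

**Theorem 2.** *Let $1<s\le m+1$. Suppose that under $\Pi$ the functions $f$ and $g$ are independent and each satisfies $(S_s)$. Then for every $D$ there is $M$ such that*
$$\sup_{\theta_0\in\Theta_s}\mathbb E_0\,\Pi\Big(\|w(\sigma^2-\sigma_0^2)\|_2>Mn^{-\frac{s}{2s+3}}\ \text{ or }\ \|w(b-b_0)\|_2+\|\sigma^2-\sigma_0^2\|_2>Mn^{-\frac{s-1}{2s+3}}\ \Big|\ X^n\Big)\to0.$$

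Since $w$ is bounded below on compact subintervals of $(0,1)$, the two weighted rates are minimax by [13, Theorem 2.5].

### 2.3. Examples of prior distributions

Let $Z_j$ be independent standard Gaussian vectors in $\mathcal W_j$. Take $f$ and $g$ to be independent copies of $\sum_{j\ge0}\tau_jZ_j$, with one of the following choices of scales.

- **Gaussian prior:** $\tau_j=2^{-j(s+1/2)}$.
- **Adaptive prior:** the $\tau_j$ are independent of each other and of the $Z_j$. With probability $1-e^{-2^j}$, $\tau_j=0$. Otherwise $\tau_j$ is uniform on $[0,\,2^{-3j/2}(j+1)^{-2}]$.

**Proposition 3.** *The Gaussian prior with index $s\in(1,m+1]$ satisfies $(S_s)$. The adaptive prior satisfies $(S_s)$ for every $s\in(1,m+1]$.*

Neither prior depends on $n$ or $D$. The centre of a nearly smallest ball of posterior mass above $1/2$ converges at the posterior rate [9, Theorem 2.5]. Hence the adaptive prior also yields estimators of $\sigma^2$ and $b$ that adapt to $s$ with no logarithmic loss.

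### 2.4. Rates up to the boundary

Estimation is harder at the endpoints, as discussed in [13, §3.3.8]. The next result quantifies this for global loss. Assume that $D$ is large enough for $(\sigma,b)=(1,0)$ to be an interior point of $\Theta_s$.

**Theorem 4.** *For every $s>1$, the minimax rates over $\Theta_s$ in $L^2([0,1])$ are $n^{-s/(2s+4)}$ for $\sigma^2$ and $n^{-(s-1)/(2s+4)}$ for $b$. Precisely, there are estimators with*
$$\lim_{M\to\infty}\limsup_n\sup_{\Theta_s}\mathbb P_\theta\Big(\|\hat\sigma^2-\sigma^2\|_2>Mn^{-\frac s{2s+4}}\text{ or }\|\hat b-b\|_2>Mn^{-\frac{s-1}{2s+4}}\Big)=0.$$
*Conversely, for some $c>0$, all large $n$ and all estimators, each of the two errors exceeds $c$ times its rate with probability at least $1/4$ at some point of $\Theta_s$.*

Thus no procedure attains (1) in $L^2([0,1])$. The proof shows the same for the weight $w^\gamma$ whenever $\gamma<s/(2s+3)$.

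**What remains open.** The estimator in Theorem 4 is not Bayesian and uses $s$ and $D$. For the posterior, our unweighted bound on $\sigma^2$ is only $n^{-(s-1)/(2s+3)}$, and we do not know whether a posterior attains the rates of Theorem 4. We also do not determine the smallest exponent $\gamma$ for which Theorem 2 holds with the weight $w^\gamma$.

## 3. Proofs I: transition densities and stability

The constants $C,c>0$, and those implicit in $\simeq$, $\lesssim$ and $O(\cdot)$, do not depend on $n$, $\theta$ or $\theta_0\in\Theta_s$. Let $F$ be the distribution function of $\mu$, and $\mu(a)=\int a\,d\mu$. Let $\nu_\theta$ be the law of $(X_0,X_1)$. Let $\nu_n$ be the empirical law of the pairs $(X_{i-1},X_i)$, and $F_n$ the distribution function of its first marginal. Put
$$\|\nu\|_{KS}=\sup_{x,y}|\nu([0,x]\times[0,y])|,\qquad \|\varphi\|_*=\sup_{\|a\|_{H^1}\le1}\int a\varphi,$$
and write $\mathrm{TV}$ for total variation.

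### 3.1. A representation of the transition density

Let $\mathcal H=L^2(\rho(z)dz)$ and $\xi_x(z)=1\{x\le z\}-F(z)$. Define $T:\mathcal H\to L^2(\mu)$ by $T\chi(x)=\langle\xi_x,\chi\rangle_{\mathcal H}$. Then
$$(T\chi)'=-\rho\chi,\qquad T^*a(z)=\int_0^z(a-\mu(a))\,d\mu .$$
So $G=TT^*$, which has kernel $\int\xi_x\xi_y\rho$, annihilates constants and inverts $-L_\theta$ on centred functions. The operator $\Gamma=T^*T$ on $\mathcal H$ has kernel
$$\gamma_z(z')=F(z\wedge z')-F(z)F(z').$$

The functions $\zeta_j(t)=t^{-j}e^{-\Delta/t}$, with $\zeta_j(0)=0$, are bounded and Lipschitz on $[0,\infty)$. We have
$$P_\theta a-\mu(a)=\zeta_0(G)a=T\zeta_1(\Gamma)T^*a,\qquad \zeta_1(\Gamma)=\Gamma\zeta_3(\Gamma)\Gamma .$$
Therefore
$$q_\theta(x,y)=1+\iint\xi_x(z)k(z,z')\xi_y(z')\rho(z)\rho(z')\,dz\,dz',\qquad k(z,z')=\langle\gamma_z,\zeta_3(\Gamma)\gamma_{z'}\rangle_{\mathcal H}.\tag{3}$$

If $S,\tilde S$ are compact self-adjoint operators with eigenpairs $(t_i,e_i)$ and $(\tilde t_j,\tilde e_j)$, then
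$$\|\zeta(S)-\zeta(\tilde S)\|_{HS}^2=\sum_{i,j}|\zeta(t_i)-\zeta(\tilde t_j)|^2\langle e_i,\tilde e_j\rangle^2\le\mathrm{Lip}(\zeta)^2\|S-\tilde S\|_{HS}^2.\tag{4}$$
This inequality was applied to inverse generators in [13, 19].

For a function $\Phi$ on $[0,1]^2$, let $|\Phi|_\rho$ be the largest of the supremum norms of
$$\Phi,\qquad \partial_x\Phi/\rho(x),\qquad \partial_y\Phi/\rho(y),\qquad \partial_x\partial_y\Phi/(\rho(x)\rho(y)).$$

**Lemma 5.** *Suppose $\int\rho\le B$. With constants depending only on $B$ and $\Delta$:*

*(a) $|q_\theta|_\rho\le C$, and $|q_{(g,f)}-q_{(\tilde g,f)}|_\rho\le C\|F-\tilde F\|_\infty$.*

*(b) The function $\mathcal D_\theta a=(P_\theta a)'/\rho$ satisfies $|\mathcal D_\theta a|\le CF(1-F)\|T^*a\|_\infty$.*

*(c) $|\int\Phi\,d\nu|\le C|\Phi|_\rho\|\nu\|_{KS}$ for every finite signed measure $\nu$.*

*Proof.* Since $0\le\gamma_z\le F(z)(1-F(z))$, we have $|k(z,z')|\le CF(z)(1-F(z))$. Differentiating (3) gives
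$$\partial_xq_\theta=-\rho(x)\int k(x,z')\xi_y(z')\rho(z')\,dz',\qquad \partial_x\partial_yq_\theta=\rho(x)\rho(y)k(x,y).$$
Replacing $F$ by $\tilde F$ leaves $\mathcal H$ unchanged and changes $\xi$ and $\gamma$ by at most $3\|F-\tilde F\|_\infty$. By (4) it changes $k$ by at most $C\|F-\tilde F\|_\infty$. This proves (a). Part (b) follows from $\mathcal D_\theta a=-\zeta_1(\Gamma)T^*a$. Part (c) is integration by parts in each variable. ∎

The kernel of $\Gamma$ is positive on $(0,1)^2$. By the Perron–Frobenius–Jentzsch theorem, its top eigenvalue $1/\lambda$ is simple and has a positive eigenfunction. Applying $-T$ gives an increasing function $u$ with
$$P_\theta u=\kappa u,\qquad \kappa=e^{-\lambda\Delta},\qquad \mu(u)=0.$$
We normalise it by $u(1)-u(0)=1$. With $U(x)=-\int_0^xu\,d\mu$ we have
$$u'=\lambda\rho U,\qquad \tfrac12\|u\|_{L^1(\mu)}F(1-F)\le U\le F(1-F).\tag{5}$$
The lower bound holds because $U$ is a concave function of $F$, vanishes at both ends, and has maximum $\frac12\|u\|_{L^1(\mu)}$. Concavity also shows that $U/F$ decreases and $U/(1-F)$ increases.

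The map $\theta\mapsto q_\theta$ is continuous in supremum norm. In $g$ this is Lemma 5(a). In $f$, (4) gives continuity in $L^2$, and the kernels are locally equi-Lipschitz. The eigenvalues of $\Gamma$ are also continuous in $\theta$.

Since $\Theta_s$ is relatively compact in $C[0,1]^2$, the following hold uniformly in $\theta_0$. We have $q_0\simeq1$ and $\lambda_0\simeq1$, and $\kappa_0$ is separated from the rest of the spectrum of $P_0$. By (5), $u_0'\le C$. Hence $\|u_0\|_{L^1(\mu_0)}\ge c$, and
$$\Psi_0:=\mathcal D_0u_0=\kappa_0\lambda_0U_0\simeq w.$$

### 3.2. Perturbation bounds

**Lemma 6.** *Suppose $\|g-g_0\|_{H^1}\le1$ and $\|f-f_0\|_{H^1}\le1$, and let $\delta=\|g-g_0\|_2+\|f-f_0\|_*$. Then $\|q_\theta-q_0\|_2\le C\delta$. If $\delta$ is small enough, then $q_\theta\ge c$ and $\theta\in\mathcal N(C\delta)$.*

*Proof.* By Lemma 5(a), it suffices to prove the first claim for $g=g_0$. Write $\rho-\rho_0=\bar\rho\,(f-f_0)$ with $\bar\rho=\int_0^1e^{f_0+t(f-f_0)}dt$. The factor $\bar\rho$ is bounded in the algebra $H^1$, so $\|\rho-\rho_0\|_*\le C\delta$. The kernel of $G-G_0$ is
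$$\int_{x\vee y}^1(\rho-\rho_0)-\int_x^1F_0(\rho-\rho_0)-\int_y^1F_0(\rho-\rho_0)+\int_0^1F_0^2(\rho-\rho_0).$$
By duality, $\|\int_\cdot^1\psi\|_2\le C\|\psi\|_*$. So this kernel has $L^2$-norm at most $C\delta$, and (4) gives the first claim.

The kernels $q_\theta$ are equi-Lipschitz, so $\|q_\theta-q_0\|_\infty$ is small when $\delta$ is. Then $p_\theta\simeq p_0\simeq1$, and both $\mathbb E_0\ell_\theta$ and $\mathbb E_0\ell_\theta^2$ are $O(\|p_\theta-p_0\|_2^2)=O(\delta^2)$. ∎

The next lemma shows that $Q$ depends on $\mu$ only through its distribution function, in a Lipschitz manner.

**Lemma 7.** *Let $\theta=(g,f)$ and $\tilde\theta=(\tilde g,f)$, with $\int\rho\le B$ and $q_\theta\ge c_1>0$. If $\|F-\tilde F\|_\infty\le\eta$ and $\eta$ is small enough, then $q_{\tilde\theta}\ge c_1/2$ and*
$$|\log Q(\theta)-\log Q(\tilde\theta)|\le Cn\eta\,\big(\eta+\|\nu_n-\nu_\theta\|_{KS}\big).$$

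*Proof.* The lower bound on $q_{\tilde\theta}$ follows from Lemma 5(a). The difference to be bounded is $n\int\Phi\,d\nu_n$, with $\Phi=\log(q_\theta/q_{\tilde\theta})$. Lemma 5(a) and the chain rule give $|\Phi|_\rho\le C\eta$. By Lemma 5(c), it remains to show that $\int\Phi\,d\nu_\theta=O(\eta^2)$.

We have $q_\theta\Phi=q_\theta-q_{\tilde\theta}+O(\eta^2)$ and $\iint q_\theta\,d\mu\,d\mu=1$. Since $\int q_{\tilde\theta}(x,\cdot)\,d\tilde\mu=1$ for all $x$,
$$\iint q_{\tilde\theta}\,d\mu\,d\mu-1=\iint q_{\tilde\theta}\,d(\mu-\tilde\mu)\,d(\mu-\tilde\mu).$$
This is $O(\eta^2)$ by Lemma 5(c). ∎

### 3.3. Global stability

Our tests control the quantity
$$d(\theta)=\sup_{x,y}\Big|\int_0^x(P_\theta-P_0)1_{[0,y]}\,d\mu_0\Big|.$$
Writing a function $a$ of bounded variation as a superposition of indicators gives
$$\Big|\int_0^x(P_\theta-P_0)a\,d\mu_0\Big|\le d(\theta)\,\mathrm{TV}(a).\tag{6}$$

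**Lemma 8.** *Always $d(\theta)\le2\|\nu_\theta-\nu_0\|_{KS}$. If $\int\rho\le B$, then $\|F-F_0\|_\infty\le\|\nu_\theta-\nu_0\|_{KS}\le C_B\,d(\theta)$.*

*Proof.* The function $1_{[0,x]}P_\theta1_{[0,y]}$ decreases and takes values in $[0,1]$. Hence
$$\big|\,d(\theta)-\|\nu_\theta-\nu_0\|_{KS}\big|\le\|F-F_0\|_\infty ,$$
which gives the first claim.

If $\int\rho\le B$, then $\|\Gamma\|\le B/4$, so $\kappa\le e^{-4\Delta/B}$. Lemma 5(b) gives $\mathrm{TV}(P_\theta^j1_{[0,y]})\le C\kappa^{j-1}$ for $j\geq1$. Now apply (6) to each term of
$$F_0(y)-F(y)=\sum_{j\ge0}\mu_0\big((P_0-P_\theta)P_\theta^j1_{[0,y]}\big).\qquad∎$$

Call a function *$h$-regular* if it oscillates by at most $1$ on every interval of length $h$. Put $R_\theta=P_\theta u_0$, so that $R_0'=\rho_0\Psi_0$.

**Proposition 9.** *Let $0<h\le1/4$ and $d(\theta)\le\eta\le c_0h^2$, with $c_0$ small enough.*

*(a) If $g$ is $h$-regular, then $\mu\simeq1$.*

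*(b) If $\mu\simeq1$ and $f$ is $h$-regular, then $\rho\le C\big(1+\eta/(h^2(w+h))\big)$.*

*(c) If, in addition to the hypotheses of (b), $\eta\le c_0h^3$, then $\rho\simeq1$ and*
$$\big\|(R_\theta-R_0)'-(\rho-\rho_0)\Psi_0\big\|_\infty\le C\eta.\tag{7}$$

*In (b) and (c), $c_0$ and the other constants depend on the bounds for $\mu$.*

*Proof.* (a) Let $I,I'$ be intervals of length $h$. The integral $\int_IP_\theta1_{I'}\,d\mu_0$ is within $4\eta$ of $\nu_0(I\times I')\simeq h^2$. So $\int_IP_\theta1_{I'}\,dx\simeq h^2$. Reversibility gives $\int_IP_\theta1_{I'}\,d\mu=\int_{I'}P_\theta1_I\,d\mu$. As $g$ is $h$-regular, this yields $\sup_I\mu\simeq\sup_{I'}\mu$. Since $\int\mu=1$, we get $\mu\simeq1$.

(b) Let $a=1_{[0,1/2]}-F_0(1/2)$, so that $\mu_0(a)=0$. By (6),
$$c\le\kappa_0U_0(\tfrac12)-2\eta\le|\mu_0(aP_\theta u_0)|\le C\|P_\theta u_0-\mu(u_0)\|_{L^2(\mu)}\le C\kappa .$$
Thus $\kappa\ge c$.

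Put $r=\kappa u-P_0u=(P_\theta-P_0)u$. By (6), $|\int_0^xr\,d\mu_0|\le\eta$ for all $x$. By Lemma 5(b), $|(P_0u)'|\le Cw$. Take $I=[x,x+h]\subset[h,1-h]$, and compare the $\mu_0$-averages of $\kappa u=P_0u+r$ over the two adjacent intervals of length $h$. Since $u$ increases,
$$\int_Iu'\le C\big(hw(x)+\eta/h\big).$$

On $I$, the functions $\rho$, $F$ and $1-F$ vary by bounded factors. Hence so do $U$ and $u'=\lambda\rho U$. For the same reason $u'\le Cu'(h)$ on $[0,h]$, and likewise at the other end. Therefore
$$u'\le C(w+h+\eta/h^2)\le C\quad\text{on }[0,1].\tag{8}$$

Because $\int u'=1$, (8) implies $\|u\|_{L^1(\mu)}\ge c$, so $U\simeq w$ by (5). It also implies $\mu_0(uu_0)=\int u'U_0\ge c$. Now $(\kappa-\kappa_0)\mu_0(uu_0)=\mu_0(ru_0)$, and this is $O(\eta)$ by integration by parts. So
$$|\kappa-\kappa_0|\le C\eta,\qquad|\lambda-\lambda_0|\le C\eta.\tag{9}$$
The claim on $[h,1-h]$ follows from $\rho=u'/(\lambda U)$ and (8). It extends to the two end intervals by $h$-regularity.

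(c) Now $\rho\le C$ by (b), so $\|F-F_0\|_\infty\le C\eta$ by Lemma 8. Decompose $u=\alpha u_0+u^\perp$ orthogonally in $L^2(\mu_0)$; we showed above that $\alpha\simeq1$. Then
$$(\kappa-P_0)u^\perp=r^\perp:=r-\alpha(\kappa-\kappa_0)u_0,\qquad \int_0^xr^\perp d\mu_0=O(\eta).$$
Since $q_0$ is Lipschitz, integration by parts gives $\|P_0r^\perp\|_\infty\le C\eta$. By (9), $\kappa-P_0$ has a uniformly bounded inverse on the orthogonal complement of $u_0$. Hence
$$\|P_0u^\perp\|_2=\|(\kappa-P_0)^{-1}P_0r^\perp\|_2\le C\eta .$$

From $\kappa u^\perp=r^\perp+P_0u^\perp$ we obtain $\int_0^xu^\perp d\mu_0=O(\eta)$. The functions $u^\perp$ and $u_0$ are bounded and have bounded variation, so replacing $\mu_0$ by $\mu$ in their primitives costs $O(\eta)$. Thus $T^*u^\perp=O(\eta)$ and $U=\alpha U_0+O(\eta)$. Lemma 5(b) and (9) now give
$$\alpha\mathcal D_\theta u_0=\kappa\lambda U-\mathcal D_\theta u^\perp=\alpha\Psi_0+O(\eta),$$
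which proves (7).

Finally, let $\chi$ be the tent function of height one on an interval of length $h$. By (6), and since $1/\mu_0$ has bounded variation,
$$\int\chi(R_\theta-R_0)'=-\int\chi'(R_\theta-R_0)=O(\eta/h).$$
Also $\int\chi\Psi_0\ge ch^2$. So by (7) the $\chi\Psi_0$-weighted mean of $\rho-\rho_0$ is $O(\eta/h^3)$. For small $c_0$, $h$-regularity gives $\rho\ge c$. ∎

## 4. Proofs II: the contraction theorems

### 4.1. Bounds under the true law

We use the Azuma–Hoeffding inequality in the following form. If martingale differences $D_i$ lie in predictable intervals of length $c_i$, then
$$\mathbb P\Big(\big|\sum D_i\big|\ge t,\ \sum c_i^2\le v\Big)\le2e^{-2t^2/v}.$$
Let $E_n=\{\|\nu_n-\nu_0\|_{KS}\le n^{-1/2}\log n\}$.

**Lemma 10.** *Uniformly over $\Theta_s$:*

*(a) $\operatorname{Var}_0\int\Phi\,d\nu_n\le Cn^{-1}\operatorname{Var}_{\nu_0}\Phi$.*

*(b) $\mathbb P_0(E_n)\to1$.*

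*(c) If $n\varepsilon^2\to\infty$ and $\Pi'$ is a probability measure on $\mathcal N(\varepsilon)$, then $\mathbb P_0(\int\Lambda\,d\Pi'\ge e^{-3n\varepsilon^2})\to1$.*

*Proof.* (a) The covariance at lag $j\ge1$ is at most $\kappa_0^{j-1}\operatorname{Var}_{\nu_0}\Phi$ in absolute value.

(b) Let $\Phi$ be the indicator of a rectangle, and $\bar\Phi(x)=\mathbb E_0[\Phi(x,X_1)|X_0=x]$. Since $q_0\ge c$, we can write $\bar\Phi-\mu_0(\bar\Phi)=\psi-P_0\psi$ with $\|\psi\|_\infty\le C$. So $n\int\Phi\,d(\nu_n-\nu_0)$ is a martingale with bounded increments, plus a bounded term. Apply Azuma–Hoeffding, a union bound over a grid of mesh $1/n$, and monotonicity between grid points.

(c) By Jensen's inequality, $-\log\int\Lambda\,d\Pi'\le Y+Y'$. Here $Y$ comes from $X_0$ and has $\mathbb E_0|Y|\le1$. The term $Y'$ has mean at most $n\varepsilon^2$ and, by (a), variance at most $Cn\varepsilon^2$. Apply the inequalities of Markov and Chebyshev. ∎

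We repeatedly combine (c) with the identity
$$\mathbb E_0\Big[1_E\int_{\mathcal A}\Lambda\,d\Pi\Big]=\int_{\mathcal A}\mathbb P_\theta(E)\,d\Pi(\theta).\tag{10}$$

### 4.2. Construction of tests

**Lemma 11.** *For every $\theta\in C[0,1]^2$ with $d(\theta)\ge4n^{-1/2}\log n$, we have $\mathbb P_\theta(E_n)\le2e^{-nd(\theta)^2/2}$.*

*Proof.* Let $(x,y)$ attain the supremum in $d(\theta)$. The function $a=1_{[0,x]}P_\theta1_{[0,y]}$ decreases and takes values in $[0,1]$. So $|\int a\,d(F_n-F_0)|\le\|F_n-F_0\|_\infty$. Under $\mathbb P_\theta$,
$$\nu_n([0,x]\times[0,y])-\int a\,dF_n=\frac1n\sum_{i=1}^n1_{[0,x]}(X_{i-1})\big(1_{[0,y]}(X_i)-P_\theta1_{[0,y]}(X_{i-1})\big)$$
is an average of martingale differences with $c_i\le1$. On $E_n$, its absolute value is at least $d(\theta)-2n^{-1/2}\log n\ge d(\theta)/2$. ∎

Let $\varepsilon=\varepsilon_n$ and $K$ be as in Theorem 1, and note that $K^{-s}\lesssim K\varepsilon$. Writing $\varphi=f-f_0$, define
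$$\mathcal G(M)=\{f:\ \|f\|_\infty\le M,\ \ \|w\varphi\|_2\le MK\varepsilon,\ \ \|\varphi\|_2+\|w\varphi'\|_2\le MK^2\varepsilon\}.$$

**Lemma 12.** *Given $A,M_1,C_0,C'$, there are $M$ and events $E_n'\subset E_n$ with $\mathbb P_0(E_n')\to1$ such that, for large $n$, $\mathbb P_\theta(E_n')\le e^{-C'K}$ whenever*
$$C_0^{-1}\le\mu\le C_0,\qquad d(\theta)\le M_1\varepsilon,\qquad f\in\mathcal F(K,A)\setminus\mathcal G(M).$$

*Proof.* Constants here may depend on $A,M_1,C_0$, but not on $M$. The function $f$ is $h$-regular for $h=1/(A\sqrt K)$, and $\varepsilon/h^3\simeq n^{3/2}\varepsilon^4\to0$. So Proposition 9(c) applies. In particular $\|f\|_\infty\le C$, and $R_\theta-R_0$ is Lipschitz. Together with (6), the latter gives $\|R_\theta-R_0\|_\infty\le C\sqrt\varepsilon$.

*Separation.* Let $J$ be maximal with $2^J\le AK$, and put $v=\pi_J\varphi$. The sieve and Jackson's inequality give
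$$\|\varphi-v\|_2\le CK\varepsilon,\qquad\|(\varphi-v)'\|_2\le CK^2\varepsilon .$$
The inverse inequalities give $\|v\|_2+\|wv'\|_2\le CK\|wv\|_2$. For large $M$, therefore, $f\notin\mathcal G(M)$ forces $\|wv\|_2\ge cMK\varepsilon$.

Let $\omega_J(x)=w(2^Jx-\lfloor2^Jx\rfloor)$, which vanishes at the knots, and put $\chi=\omega_Jwv$. Norm equivalence on each cell gives
$$\int\omega_J(wv)^2\ge c\|wv\|_2^2,\qquad\|\chi'\|_2\le CK\|wv\|_2 .$$
We have $\rho-\rho_0=\bar\rho\varphi$ with $\bar\rho\simeq1$, and $\Psi_0\simeq w$. So (7) yields
$$-\int\chi'(R_\theta-R_0)=\int\chi(R_\theta-R_0)'\ge c\|wv\|_2^2-CK\varepsilon\|wv\|_2 .$$
Let $\mathcal B$ be the $L^2$-unit ball of the space of functions that are polynomials of degree at most $m+3$ on each cell. For large $M$, the function $\beta=\chi'/\|\chi'\|_2\in\mathcal B$ satisfies
$$\Big|\int\beta(R_\theta-R_0)\Big|\ge cM\varepsilon.\tag{11}$$

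*The test.* For $\beta\in\mathcal B$ put
$$S_\theta(\beta)=\frac1n\sum_{i=1}^n\frac\beta{\mu_0}(X_{i-1})\big(u_0(X_i)-R_\theta(X_{i-1})\big).$$
We have $\mathrm{TV}(\beta^2)\le CK=o(n^{1/4})$, so $\int\beta^2dF_n\le C$ on $E_n$. Azuma–Hoeffding gives
$$\mathbb P_\theta\big(E_n,\ |S_\theta(\beta)|\ge t\varepsilon\big)\le2e^{-ct^2K},\tag{12}$$
and the same holds at $\theta_0$. Define $E_n'=E_n\cap\{\sup_{\mathcal B}|S_0(\beta)|\le t_0\varepsilon\}$. The ball $\mathcal B$ has a $\frac12$-net of size $e^{CK}$, so $\mathbb P_0(E_n')\to1$ for a large fixed $t_0$.

Now take $\beta$ from (11). We have
$$\mathrm{TV}\big(\beta(R_\theta-R_0)/\mu_0\big)\le C(K\sqrt\varepsilon+1).$$
This bound multiplied by $n^{-1/2}\log n$ is $o(\varepsilon)$. Hence on $E_n$,
$$S_0(\beta)-S_\theta(\beta)=\int\frac{\beta}{\mu_0}(R_\theta-R_0)\,dF_n=\int\beta(R_\theta-R_0)+o(\varepsilon).$$
So $|S_\theta(\beta)|\ge(cM-t_0-1)\varepsilon$ on $E_n'$. Apply (12) with $M$ large. ∎

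To return to the coefficients, suppose that
$$f\in\mathcal G(M),\qquad\mu\simeq1,\qquad\|\mu-\mu_0\|_2\lesssim K\varepsilon,\qquad\|\mu-\mu_0\|_\infty\lesssim K^2\varepsilon.\tag{13}$$
By (2),
$$|\sigma^2-\sigma_0^2|\lesssim|\varphi|+|\mu-\mu_0|,\qquad|b-b_0|\lesssim|\varphi'|+|f_0'|\,|\sigma^2-\sigma_0^2|.\tag{14}$$
Also $\|f_0'\|_2\le C$ and $\|w\varphi\|_\infty\le\|(w\varphi)'\|_2\le MK^2\varepsilon$. Thus (13) implies $\theta\in\mathcal U_n(M',\varepsilon)$ for some $M'$.

### 4.3. Proof of Theorem 1

By (ii) and Lemma 10(c), $\int\Lambda\,d\Pi_n\ge e^{-(C+3)K}$ with probability tending to one. By (10), hypothesis (i) and Lemma 11, the posterior therefore concentrates on
$$\{f,g\in\mathcal F(K,A),\ d(\theta)\le M_1\varepsilon\}$$
for large $A$ and $M_1$. On this set, Proposition 9 with $h=1/(A\sqrt K)$ gives $\mu\simeq\rho\simeq1$. Lemma 8 then gives $\|F-F_0\|_\infty\le C\varepsilon$. By Lemma 12 and (10), the posterior also concentrates on $\{f\in\mathcal G(M)\}$ for large $M$.

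It remains to bound $\psi=\log(\mu/\mu_0)$. With $J$ as in Lemma 12 and $v=\pi_J\psi$,
$$c\|v\|_2^2-CK\varepsilon\|v\|_2\le\int\omega_Jv\,(\mu-\mu_0)=-\int(\omega_Jv)'(F-F_0)\le CK\varepsilon\|v\|_2 .$$
Hence $\|\psi\|_2\le CK\varepsilon$ and $\|\psi\|_{H^1}\le CK^2\varepsilon$, and (13) holds. ∎

### 4.4. Proof of Theorem 2

Put
$$K=n^{1/(2s+3)},\quad\varepsilon=K^{-s-1},\qquad\bar K=n^{1/(2s+1)},\quad\bar\varepsilon=\bar K^{-s},\qquad\delta=\bar\varepsilon\log^2n .$$
Then $n\varepsilon^2=K$ and $n\bar\varepsilon^2=\bar K$. Since $s>1$, we have $K\le\bar K\le K^{5/3}$. All bounds below are uniform over $\Theta_s$.

**Step 0: prior mass.** For large $k$ and $A$, conditions (S2) and (S3) give
$$\Pi(f\notin\mathcal F(k,A))\le Ce^{-cAk}.\tag{15}$$
Next let $2^J\simeq k$, and consider the event that
$$\|f^{(j)}-f_0^{(j)}\|_2\le2^{-Js}4^{j-J}\quad(j\le J),\qquad\|f^{(j)}\|_2\le C2^{-js}\quad(j>J).$$
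Apply (S1) with $t=2^{-(J-j)(s+2)}$, and (S2). The event has probability at least
$$\tfrac12\exp\Big(-C\sum_{j\le J}2^j(1+J-j)\Big)\ge e^{-Ck}.$$
By Jackson's inequality, $\|a\|_*\le C2^{-j}\|a\|_2$ for $a\in\mathcal W_j$. Summing over levels gives
$$\Pi\big(\|f-f_0\|_*\le Ck^{-s-1},\ \|f-f_0\|_2\le Ck^{-s},\ \|f-f_0\|_{H^1}\le1\big)\ge e^{-Ck}.\tag{16}$$
The bounds (15) and (16) also hold for $g$. Let $\mathcal S$ be the set of $f$ in (16) with $k=K$.

**Step 1: a first localisation.** By (16) with $k=\bar K$, Lemma 6 and Lemma 10(c), we have $\int\Lambda\,d\Pi\ge e^{-C\bar K}$ with probability tending to one. By (10), (15) and Lemma 11, the posterior concentrates on
$$\mathcal C_1=\{f,g\in\mathcal F(\bar K,\bar A),\ d(\theta)\le\bar M\bar\varepsilon\}$$
for some constants $\bar A,\bar M$.

Apply Proposition 9(a,b) with $h=1/(\bar A\sqrt{\bar K})$ and $\eta=\bar M\bar\varepsilon$. Here $\eta h^{-2}\log(1/h)\simeq\bar K^{1-s}\log n\to0$. So on $\mathcal C_1$ we have $\mu\simeq1$ and $\int(\rho-C)_+=o(1)$. Lemma 8 gives $\|\nu_\theta-\nu_0\|_{KS}\le C\bar\varepsilon$, and Lemma 5(a) gives
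$$|q_\theta(x,y)-q_\theta(x',y')|\le C(|x-x'|+|y-y'|)+o(1).$$
The first bound shows that the $\mu\otimes\mu$-averages of $q_\theta$ over squares of any fixed size approach the corresponding averages of $q_0$. The second then gives $\|q_\theta-q_0\|_\infty=o(1)$. In summary, on $\mathcal C_1$,
$$\mu\simeq1,\qquad\int\rho\le C,\qquad q_\theta\ge c,\qquad\|\nu_\theta-\nu_0\|_{KS}\le C\bar\varepsilon.\tag{17}$$

**Step 2: the invariant density.** Let $\theta\in\mathcal C_1$ and $\psi=\log(\mu/\mu_0)$. By (17) and Lemma 7, on $E_n$,
$$\Lambda(\theta)\le e^{C\bar K}\mathcal M(g)\Lambda(g_0,f).$$
The sieve gives $\|\psi'\|_2\le C\bar K(\|\psi\|_2+\bar\varepsilon)$. Since $\psi$ is bounded,
$$\mu_0(\psi)=-\mu_0(e^\psi-1-\psi)\le-c\|\psi\|_2^2 .$$

Let $(e_j)$ be the cosine basis, and put
$$\Xi^2=\sum_j\frac{\big(\int e_j\,d(F_n-F_0)\big)^2}{1+j^2/\bar K^2}.$$
By Lemma 10(a), $\mathbb E_0\Xi^2\le C\bar\varepsilon^2$. So $\Xi\le\bar\varepsilon\log n$ with probability tending to one. The Cauchy–Schwarz inequality gives
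$$\log\mathcal M(g)\le C+Cn\Xi(\|\psi\|_2+\bar\varepsilon)-cn\|\psi\|_2^2 .$$
If $\Xi\le\bar\varepsilon\log n$ and $\|\psi\|_2>\delta$, this is at most $-c\bar K\log^4n$.

Since $\mathbb E_0\int\Lambda(g_0,f)\,d\Pi=1$, the posterior concentrates on $\mathcal C=\mathcal C_1\cap\{\|\psi\|_2\le\delta\}$. On $\mathcal C$,
$$\|\psi\|_\infty^2\le\|\psi\|_2^2+2\|\psi\|_2\|\psi'\|_2\le C\bar K\delta^2=o(1).$$
Moreover $\delta\le K\varepsilon$ and $\bar K^{1/2}\delta\le K^2\varepsilon$ for large $n$. So the conditions on $\mu$ in (13) hold on $\mathcal C$, and it remains to treat $f$.

**Step 3: cancelling the high frequencies of $g$.** Choose $l$ with $2^l\simeq K^{3/4}$. From $s>1$ and $\bar K\le K^{5/3}$ we get
$$2^l\log n=o(K),\qquad2^{-l/2}\delta+\delta^2=o(\varepsilon),\qquad n2^{l/2}\delta^3=o(K),\qquad2^{ls}\delta=o(1).\tag{18}$$
Let $r=r(g)$ be the residual of $g-g_0$ after $L^2(\mu_0)$-projection onto $V_l$. It depends only on $g-\pi_lg$. On $\mathcal C$ we have $\psi=v+r$, where $v\in V_l$, $\|v\|_2\le C\delta$, and
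$$r\in\mathcal R:=\{r\perp_{\mu_0}V_l:\ \|r\|_2\le C\delta,\ \|r\|_\infty\le1\}.$$

For any such $v$ and $r$ we have $\mu_0(r)=\mu_0(vr)=0$ and $\|v\|_\infty\le C2^{l/2}\delta=o(1)$. Taylor expansion gives
$$\mu_0(e^{v+r})-\mu_0(e^v)\mu_0(e^r)=O(\|v\|_\infty\delta^2),$$
$$\mu_0\big(1_{[0,x]}(e^{v+r}-e^v)\big)=\mu_0(1_{[0,x]}r)+O(\delta^2).$$
The $L^2$-distance from $1_{[0,x]}$ to $V_l$ is at most $C2^{-l/2}$. To see this, replace the jump by a ramp of width $2^{-l}$ and apply Jackson's inequality. Hence $\mu_0(1_{[0,x]}r)=O(2^{-l/2}\delta)$. By (18), for large $n$,
$$\Big|\log\frac{\mathcal M(g_0+v+r)}{\mathcal M(g_0+v)\,\mathcal M(g_0+r)}\Big|\le K,\qquad\|F_{g_0+v+r}-F_{g_0+v}\|_\infty\le\varepsilon.\tag{19}$$
Define
$$\mathcal Z=\int1\{r(g)\in\mathcal R\}\,\mathcal M(g_0+r(g))\,d\Pi(g).$$
We show that $\mathcal Z$ is a factor of both the numerator and the denominator in Bayes' formula, up to terms of order $e^{CK}$.

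*Denominator.* Condition on $g-\pi_lg$, with $r\in\mathcal R$. By (18), the components of $\pi_l(g_0+r)$ have norms at most $C2^{-js}$. Apply (S1) with $t=n^{-3}$ at each level $j\le l$, and use independence of the levels. This shows that the event $\|g-g_0-r\|_\infty\le1/n$ has conditional probability at least $e^{-C2^l\log n}\ge e^{-K}$.

On this event, $\mathcal M(g)\ge c\mathcal M(g_0+r)$. Also $\|F-F_0\|_\infty\le2\varepsilon$, by (19) with $v=0$. For $f\in\mathcal S$, Lemma 6 gives $q_{(g_0,f)}\ge c$ and $\|\nu_{(g_0,f)}-\nu_0\|_{KS}\le C\varepsilon$. So Lemma 7 yields $Q(g,f)\ge e^{-CK}\Lambda(g_0,f)$ on $E_n$. By (16) and Lemmas 6 and 10(c), with probability tending to one,
$$\int\Lambda\,d\Pi\ge e^{-CK}\mathcal Z\int_{\mathcal S}\Lambda(g_0,f)\,d\Pi(f)\ge e^{-C''K}\mathcal Z.\tag{20}$$

*Numerator.* Let $\mathcal V$ be a $1/n$-net of the unit ball of $(V_l,\|\cdot\|_\infty)$, with $|\mathcal V|\le(3n)^{\dim V_l}\le e^K$. For $\theta\in\mathcal C$, take $\tilde v\in\mathcal V$ within $1/n$ of $v$, and set $\tilde\theta=(g_0+\tilde v,f)$.

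By (19), $\|F-\tilde F\|_\infty\le2\varepsilon$. So $q_{\tilde\theta}\ge c$, by (17) and Lemma 5(a). By Lemma 8, $\|\nu_n-\nu_{\tilde\theta}\|_{KS}\le\varepsilon+Cd(\tilde\theta)$ on $E_n$. Lemma 7, applied with base point $\tilde\theta$, and (19) give on $E_n$
$$\Lambda(\theta)\le e^{CK}\,\mathcal M(g_0+r)\,\Lambda(\tilde\theta)\,e^{Cn\varepsilon d(\tilde\theta)}.$$

Bound the last two factors by their sum over $\mathcal V$, integrate using the independence of $f$ and $g$, and divide by (20). The factor $\mathcal Z$ cancels. We obtain a constant $C_1$ such that, with probability tending to one, for all measurable $\mathcal A$,
$$\Pi(\theta\in\mathcal C,\,f\in\mathcal A\,|\,X^n)\le e^{C_1K}\sum_{\tilde v\in\mathcal V}\int_{\mathcal A}\Lambda(g_0+\tilde v,f)\,e^{C_1n\varepsilon d(g_0+\tilde v,f)}\,d\Pi(f).\tag{21}$$

**Step 4: conclusion.** Choose $M_1\ge4C_1$ with $M_1^2/4\ge C_1+2$, and put $C'=C_1M_1+C_1+2$. By (15), choose $A$ with $\Pi(f\notin\mathcal F(K,A))\le e^{-C'K}$. The invariant densities attached to $g_0+\tilde v$, $\tilde v\in\mathcal V$, are uniformly bounded above and below. Take $M$ and $E_n'$ from Lemma 12, and let $\mathcal A$ be the complement of $\mathcal G(M)$.

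For each $\tilde v$, the integral in (21) multiplied by $1_{E_n'}$ has $\mathbb P_0$-expectation
$$\int_{\mathcal A}\mathbb P_{\tilde\theta}(E_n')\,e^{C_1n\varepsilon d(\tilde\theta)}\,d\Pi(f).$$
We split this integral into three parts.

- Where $d(\tilde\theta)>M_1\varepsilon$, Lemma 11 bounds the integrand by $2e^{-M_1^2K/4}$.
- Where $d(\tilde\theta)\le M_1\varepsilon$ and $f\notin\mathcal F(K,A)$, the prior mass bounds the integral by $e^{(C_1M_1-C')K}$.
- On the rest, Lemma 12 gives the same bound.

The total is at most $4e^{-(C_1+2)K}$. So the right side of (21), multiplied by $1_{E_n'}$, has expectation at most $4e^{-K}$. The posterior therefore concentrates on (13), which proves the theorem. ∎

## 5. Proofs III: series priors and boundary rates

### 5.1. Proof of Proposition 3

Let $d_j=\dim\mathcal W_j\simeq2^j$. For deterministic $\tau\simeq2^{-j(s+1/2)}$ and $\|a\|_2\le R2^{-js}$, the Gaussian shift inequality gives
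$$\Pi(\|\tau Z_j-a\|_2\le t2^{-js})\ge e^{-\|a\|_2^2/(2\tau^2)}\,\Pi\big(\|Z_j\|_2\le ct\sqrt{d_j}\big)\ge e^{-C_R2^j}(ct)^{d_j}.$$
This is (S1) for the Gaussian prior.

For the adaptive prior, let $t_j=\min\{2^{-j(s+1/2)},\,2^{-3j/2}(j+1)^{-2}\}$. Since $s>1$, we have $t_j\simeq2^{-j(s+1/2)}$. The event $\tau_j\in[t_j/2,t_j]$ has probability at least $e^{-C2^j}$, so (S1) holds again.

Condition (S2) follows from the $\chi^2$ tail bound for the Gaussian prior. For the adaptive prior it follows from $\Pi(\tau_j\ne0)=e^{-2^j}$.

For (S3), the inverse inequalities show that $Z_j'(x)$ has variance at most $C2^{3j}$. Moreover $\|Z_j'\|_\infty$ is at most a constant times the maximum of $|Z_j'|$ over $m$ equally spaced points in each cell. By a union bound, with probability at least $1-Ce^{-t^2}$,
$$\|Z_j'\|_\infty\le C2^{3j/2}\big(\sqrt{j+1}+t\big)\quad\text{for all }j.$$
Both priors have $\tau_j\le C2^{-3j/2}(j+1)^{-2}$. On this event, therefore, $\|\varphi'\|_\infty\le C(1+t)$. ∎

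### 5.2. Proof of Theorem 4

Choose $m\ge s$, and let $h=2^{-J}\simeq n^{-1/(2s+4)}$. Thus $h^{s+2}\simeq n^{-1/2}$.

**Lower bound.** Take $\mu\equiv1$, $\rho_0\equiv2$ and $\rho_1=2+\psi$, where
$$\psi(x)=c_1h^{s-1/2}\psi_*(x/h),\qquad 0\ne\psi_*\in C_c^\infty(0,1).$$
We have $\|\psi\|_{H^s}\le Cc_1$, so both parameters lie in $\Theta_s$ for small $c_1$. By (2),
$$\|\sigma_1^2-\sigma_0^2\|_2\simeq c_1h^s,\qquad\|b_1-b_0\|_2\simeq c_1h^{s-1}.$$

Since $|\zeta_0'(t)|\le Ct$, we have $|\zeta_0(t)-\zeta_0(\tilde t)|\le C(t+\tilde t)|t-\tilde t|$. The identity in (4) therefore gives
$$\|q_1-q_0\|_2\le C\sum_{i=0,1}\|(G_1-G_0)G_i\|_{HS}.$$
The kernel $G_i$ is bounded and has zero marginals. So the kernel of $(G_1-G_0)G_i$ is
$$\int_0^h\xi_x(z)\Big(\int_0^zG_i(x',y)\,dx'\Big)\psi(z)\,dz=O\Big(h^2\|\psi\|_\infty\big(1\{x\le h\}+h\big)\Big).$$
Hence $\|q_1-q_0\|_2\le Cc_1h^{s+2}$.

The Kullback–Leibler divergence between the two laws of $X^n$ is at most $Cn\|q_1-q_0\|_2^2\le Cc_1^2$, which is below $1/2$ for small $c_1$. Pinsker's inequality and Le Cam's two-point argument give the lower bounds. With the weight $w^\gamma$, both separations are multiplied by $h^\gamma$. They then remain of larger order than (1) if $\gamma<s/(2s+3)$.

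**Upper bound.** Put $w_h=w+h$, and define a Hilbert norm on $H^1$ by
$$\|\beta\|_h^2=\|w_h\beta\|_2^2+h^2\|w_h\beta'\|_2^2 .$$
Sobolev's inequality on intervals of length $h$ gives
$$\beta(x)^2\le C\|\beta\|_h^2\big/\big(hw_h(x)^2\big).\tag{22}$$
In particular, multiplication by an $H^1$ function is bounded for $\|\cdot\|_h$, uniformly in $h$. For a signed measure $\nu$ let
$$N(\nu)=\sup\Big\{\int\beta(x)a(y)\,d\nu(x,y):\ \|\beta\|_h\le1,\ \|a\|_{H^1}\le1\Big\}.$$
Expand in orthonormal bases $(\beta_i)$ and $(a_j)$ of the two Hilbert spaces. Lemma 10(a) and (22) give
$$\mathbb E_0N(\nu_n-\nu_0)^2\le\frac Cn\sum_i\|\beta_i\|_2^2\sum_j\|a_j\|_2^2\le\frac Cn\int\frac{dx}{hw_h^2}\le\frac C{nh^2}.$$

Let $\hat\theta$ minimise
$$hN(\nu_n-\nu_\theta)+\|\nu_n-\nu_\theta\|_{KS}/\log n$$
to within $n^{-1/2}$ over a countable subset of $\Theta_s$ that is dense in supremum norm. Write $\theta=\hat\theta$ and fix $t\ge1$. With probability at least $1-C/t^2-o(1)$,
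$$N(\nu_\theta-\nu_0)\le Ct\,h^{-1}n^{-1/2},\qquad\|\nu_\theta-\nu_0\|_{KS}\le\eta:=Ct\,n^{-1/2}\log n .$$
Interpolation between $\|F-F_0\|_2\le\eta$ and $\|F-F_0\|_{H^{s+1}}\le C$ gives $\|\mu-\mu_0\|_2\le Ch^s$ for large $n$. All $f$ arising from $\Theta_s$ are regular at one fixed scale. So (7) holds, by Lemma 8 and Proposition 9(c).

Let $\varphi=f-f_0$ and $v=\pi_J\varphi$. On each cell $I$ define $\chi=\omega_J^2v/\max_Iw_h$. Then $\chi$ and $\chi'$ vanish at the knots, and
$$\|\chi'\|_h\le Ch^{-1}\|v\|_2,\qquad\|\chi\|_1\le Ch^{-1/2}\|v\|_2 .$$
On each cell, $c\,\omega_J\le\Psi_0/\max_Iw_h\le C$. So (7) and norm equivalence give
$$-\int\chi'(R_\theta-R_0)\ge c\|v\|_2^2-C\big(h^s+\eta h^{-1/2}\big)\|v\|_2 .$$
On the other hand,
$$\int\chi'(R_\theta-R_0)=\int\frac{\chi'}{\mu}(x)\big(u_0(y)-R_0(x)\big)\,d(\nu_\theta-\nu_0)(x,y).$$
In absolute value, this is at most $C\|\chi'\|_hN(\nu_\theta-\nu_0)\le Ct\,h^s\|v\|_2$.

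Hence $\|v\|_2\le Ct\,h^s$, and so $\|\varphi\|_2\le Ct\,h^s$. Interpolating with the $H^s$ bounds gives
$$\|\varphi\|_{H^1}+\|\mu-\mu_0\|_{H^1}\le Ct\,h^{s-1}.$$
By (14), $\|\hat\sigma^2-\sigma_0^2\|_2\le Ct\,h^s$ and $\|\hat b-b_0\|_2\le Ct\,h^{s-1}$. ∎
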